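\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\title{Sharp conditions for the consistency of the oblique decision tree and its random forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oblique decision tree (ODT) is the version of CART that cuts along arbitrary hyperplanes. Zhan, Liu and Xia proved that it is mean-square consistent for a sub-Gaussian response if its number of leaves satisfies $t_n\to\infty$ and $t_n=o(n/\ln^4n)$. We determine how far these conditions can be relaxed. Under the same assumptions $t_n=o(n/(\ln n\,\ln\ln n))$ is enough, and in dimension at least five no larger order works for all choices of the optimal cuts. If the predictor has a density, ODT is consistent for all bounded responses if and only if $t_n\to\infty$ and $t_n=o(n)$. If the density is bounded above and below on a convex support, this full range needs only $\E\,Y^2\ln(e+|Y|)<\infty$, and in general the logarithm cannot be weakened. The main tool is a covering lemma for hyperplane trees whose entropy has no logarithmic factor. The positive results extend to random forests.
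\end{abstract}

\section{Introduction}

A regression tree \citep[CART]{BFOS} partitions the predictor space by greedy cuts and predicts by the average response in each leaf. A random forest \citep[RF]{Br} averages randomized trees of this kind. If the cuts may follow any linear combination of the predictors, one obtains the oblique decision tree (ODT) and its random forest (ODRF). Oblique cuts allow a greedy tree to approximate every square-integrable regression function. This leaves two questions: how many leaves may the tree have, and how heavy may the tails of the response be?

\subsection{A review of consistency results for greedy trees}

\citet{LN} and \citet{No} obtained consistency of data-dependent partitions by counting the ways in which they can divide a sample. Their results require shrinking cells and, in regression, a bounded response. For the CART rule itself, \citet{SBV} proved consistency of RF in additive models with uniform design and Gaussian noise. They assume $t_n\to\infty$ and $t_n=o(a_n/\ln^9a_n)$, where each tree has $t_n$ leaves and uses $a_n$ observations. \citet{KT} treated additive models through a recursion for the training error.

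Two papers carried this recursion to oblique cuts, and they are the closest to the present one. \citet{CCK} proved an oracle inequality under exponential-type tails. Its estimation term is the maximal number of leaves divided by $n$, multiplied by a power of $\ln n$. \citet[Theorem 3.1]{ZLX} proved that ODT is consistent for every design distribution on $[0,1]^p$ if
\begin{equation}\label{old}
\E e^{cY^2}<\infty\ \text{for some }c>0,\qquad t_n\to\infty,\qquad t_n=o(n/\ln^4n).
\end{equation}
Later work concerns oblique trees under sufficient impurity decrease \citep{Chi}, honest trees \citep{BlL}, and globally optimal axis-parallel trees with bounded leaf values, whose estimation error is $O(t_n\ln n/n)$ \citep{XGT}.

Bounds based on the VC dimension cannot go beyond $t_n=o(n/\ln n)$, because unions of $t$ half-spaces in $\R^4$ have VC dimension of order $t\ln t$ \citep{CKM}.

\subsection{Our contributions}

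The results below concern the estimator of \citet{ZLX}, without truncation, pruning or sample splitting.
\begin{itemize}
\item In \eqref{old} we replace $\ln^4n$ by $\ln n\,\ln\ln n$. For $p\ge5$ this is the exact range in which that theorem holds (Theorems \ref{main}(a) and \ref{lowa}).
\item For every design with a density, consistency for all bounded responses is equivalent to $t_n\to\infty$ and $t_n=o(n)$ (Theorems \ref{main}(b) and \ref{lowb}).
\item For a density bounded above and below on a convex body, the range $t_n=o(n)$ holds under $\E\,Y^2\ln(e+|Y|)<\infty$. This moment condition is optimal for $p\ge3$ (Theorems \ref{main}(c) and \ref{lowc}).
\item The positive results hold for ODRF, and for RF in additive models. In particular, the factor $\ln^9a_n$ of \citet{SBV} can be deleted (Theorem \ref{forest}).
\end{itemize}
To our knowledge, the new ingredients are the covering lemma (Lemma \ref{cover}), the use of breadth-first growth in Lemma \ref{bf}, and the lower bounds. The training-error argument is taken from the papers above.

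\subsection{Organization of this paper}

Section 2 fixes the notation and the algorithm. Sections 3 and 4 treat ODT and ODRF, and Section 5 gives the lower bounds. The longer proofs are given in full in the supplement that follows the references.

\section{Preliminaries}

\subsection{Notations}

Let $(X,Y)\in[0,1]^p\times\R$ have law $P$ with $\E Y^2<\infty$. Let $\mu$ be the law of $X$ and $m(x)=\E(Y\mid X=x)$. The i.i.d.\ sample $(X_i,Y_i)_{i\le n}$ has empirical law $P_n$. We write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L^2(P)$ and $L^2(P_n)$, with the sample held fixed. For a set $A$, let $N(A)$ be the number of observations in $A$ and $S(A)$ the sum of their responses. Put $\mu_n(A)=N(A)/n$ and $\bar Y_A=S(A)/N(A)$. The function $\phi(u)=u\ln(e/u)$, with $\phi(0)=0$, is increasing and concave on $[0,1]$. Constants $C$ may change between occurrences and depend at most on $p$ and $P$.

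A \emph{tree} is a finite recursive partition in which a node $A$ is cut into daughters $A^+=\{x\in A:\theta^\top x\le s\}$ and $A^-=A\setminus A^+$. The root has depth $0$. Let $\V_t$ be the class of unions of leaves of a tree with at most $t$ leaves. Let $\U_t\supset\V_t$ be the class of unions of at most $t$ leaves of a tree of any size. For a class $\mathcal C$ of sets, put
\[
\Gamma_n(\mathcal C)=\sup_{|f|\le1}\E\sup_{U\in\mathcal C}\big|(P_n-P)(f\,\I_U)\big|,
\]
where $f$ is a measurable function of $(x,y)$. Our classes are countable unions of finitely parametrized ones, so the inner suprema are measurable after completion. Counting tree shapes, cuts and sets of leaves shows that the number of traces of $\V_t$ on $N$ points is at most
\begin{equation}\label{traces}
8^t(N+1)^{(p+1)t}.
\end{equation}

\subsection{ODT algorithm}

The gain of a cut is the decrease of the residual sum of squares,
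\begin{equation}\label{gain}
\Delta_A=\frac{S(A^+)^2}{N(A^+)}+\frac{S(A^-)^2}{N(A^-)}-\frac{S(A)^2}{N(A)}.
\end{equation}
A node is \emph{exhausted} if all its design points coincide. ODT starts from $[0,1]^p$ and visits the nodes in order of depth. It leaves exhausted nodes uncut. It cuts every other node by a hyperplane that maximizes \eqref{gain} among those with observations on both sides. It stops when there are $t_n\le n$ leaves or all leaves are exhausted. The estimator $m_n$ equals $\bar Y_A$ on each leaf $A$, and it is \emph{consistent} if $\E\|m_n-m\|^2\to0$. This is Algorithm 1 of \citet{ZLX}, with repeated design points handled as in \citet{CCK}.

The maximizer is not unique, since a hyperplane can be moved without crossing an observation. An \emph{implementation} is a measurable rule that selects the maximizers as a function of the sample. The theorem of \citet{ZLX} does not restrict this rule, and neither do our positive results.

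The order of growth has two consequences. Every non-exhausted node of depth less than $\lfloor\log_2t_n\rfloor$ is cut. Also, for some integer $\Lambda$,
\begin{equation}\label{BF}
\text{all leaves have depth $\le\Lambda$, and all non-exhausted leaves have depth $\ge\Lambda-1$.}
\end{equation}

\section{Consistency of ODT}

The proof rests on three facts. Greedy cuts bring the training error down to the noise level. A uniform law of large numbers transfers this to the bounded part of the response. Finally, the leaves that contain large responses have small total probability. The improvement over \eqref{old} comes from the last two facts.

\begin{theorem}[Consistency of ODT]\label{main}
Let $t_n\to\infty$. Every implementation of ODT satisfies
\[
\E\int|m_n(x)-m(x)|^2\,d\mu(x)\to0
\]
under any one of the following conditions.
\begin{itemize}
\item[(a)] $\E e^{cY^2}<\infty$ for some $c>0$, and $t_n=o\big(n/(\ln n\,\ln\ln n)\big)$.
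\item[(b)] $\mu$ has a density, $Y$ is bounded, and $t_n=o(n)$.
\item[(c)] $\mu$ has a density that is bounded away from $0$ and $\infty$ on a convex body and vanishes elsewhere, $\E\,Y^2\ln(e+|Y|)<\infty$, and $t_n=o(n)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) makes no assumption on $\mu$ and contains Theorem 3.1 of \citet{ZLX}. Part (c) covers the usual model with uniform design and Gaussian noise, and any response with a moment of order above two. No smoothness of $m$ is needed.
\end{remark}

The first lemma is a weak form of the recursion of \citet{KT} and \citet{CCK}. We include the proof because Section 4 reuses it.

\begin{lemma}\label{train}
Let $g=a_0+\sum_{j=1}^Ja_j\I_{H_j}$ with half-spaces $H_j$, and let $V=\sum_{j\ge1}|a_j|$. If $\ell_0=\lfloor\log_2t_n\rfloor\ge1$, then $\E\|Y-m_n\|_n^2\le\|Y-g\|^2+V\|Y\|/\sqrt{\ell_0}$.
\end{lemma}

\begin{proof}
In a node $A$, put $r_i=Y_i-\bar Y_A$, and let $\Delta_A^*$ be the largest gain, or $0$ if $A$ is exhausted. The cut along $H$ gains $(\sum_{X_i\in A\cap H}r_i)^2N(A)/\{N(A\cap H)N(A\setminus H)\}$. Hence $|\sum_{X_i\in A\cap H}r_i|\le\frac12\sqrt{N(A)\Delta_A^*}$ for every half-space $H$. Since the $r_i$ sum to zero,
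\[
\sum_{X_i\in A}\big\{r_i^2-(Y_i-g(X_i))^2\big\}\le2\sum_{X_i\in A}r_ig(X_i)\le V\sqrt{N(A)\Delta_A^*}.
\]
Let $m_{n,\ell}$ be the estimator of the tree stopped at depth $\ell$, and $R_\ell=\|Y-m_{n,\ell}\|_n^2-\|Y-g\|_n^2$. Sum over the leaves of that tree and apply the Cauchy--Schwarz inequality. For $\ell<\ell_0$ this gives
\begin{equation}\label{rec}
(R_\ell)_+^2\le\frac{V^2}{n}\sum_A\Delta_A^*=V^2(R_\ell-R_{\ell+1}).
\end{equation}
As $R_\ell$ is nonincreasing, summation yields $\ell_0\E(R_{\ell_0})_+^2\le V^2\E Y^2$. Further cuts do not increase the training error.
\end{proof}

The next lemma bounds the probability of a few leaves under an arbitrary design. Here and in Lemma \ref{mass}, an event is called \emph{likely} if its conditional probability, given any single observation, is at least $1-n^{-2}$.

\begin{lemma}\label{bf}
Let $1\le t\le n/2$. It is likely that every union $U$ of $k\ge1$ leaves of a tree with at most $t$ leaves and property \eqref{BF} satisfies
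\[
\mu(U)\le4\mu_n(U)+C\phi(t/n)+C\sqrt{kt}\,\frac{\ln n}{n}.
\]
\end{lemma}

For designs with a density we replace counting on the sample by convex geometry. The following lemma places no restriction on the size or depth of the tree.

\begin{lemma}[Covering lemma]\label{cover}
Let $K\subset\R^p$ be a convex body, let volume be normalized by $|K|=1$, and let $k\ge1$ be an integer. There is a list of at most $e^{Ck}$ families, each of at most $Ck$ ellipsoids, with the following property. For every tree with root $K$, one family in the list contains, for each node $A$, an ellipsoid $E\supset A$ with $|E|\le C\max\{|A|,1/k\}$. The constant $C$ depends only on $p$.
\end{lemma}

It has two probabilistic consequences.

\begin{lemma}\label{ulln}
If $\mu$ has a density, then for every $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that $\Gamma_n(\U_k)\le\varepsilon+C_\varepsilon\sqrt{k/n}$ for all $k,n\ge1$.
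\end{lemma}

\begin{lemma}\label{mass}
Let $\mu$ be as in Theorem \ref{main}(c), and let $n\ge2$. It is likely that $\mu(U)\le C\mu_n(U)+C\phi(k/n)$ for all $1\le k\le n$ and all $U\in\U_k$.
\end{lemma}

These four lemmas are proved in Sections \ref{Sbf}--\ref{Sulln}.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $L>0$, and put $Y'=Y\I(|Y|\le L)$ and $Y''=Y-Y'$. Then $m_n=m_n'+m_n''$, where $m_n'$ and $m_n''$ are the averages of $Y'$ and $Y''$ over the leaves of the tree grown from $Y$. Part I treats $m_n'$ by a standard truncation argument \citep[cf.][Chapter 10]{GKKW}. Parts II and III treat $m_n''$.

\medskip\noindent\textbf{Part I.}
In all cases $\Gamma_n(\V_{t_n})\to0$. In (b) and (c) this follows from Lemma \ref{ulln}. In (a), symmetrization and \eqref{traces} give $\Gamma_n(\V_{t_n})\le C\sqrt{t_n\ln n/n}$. Since $|m_n'|\le L$,
\[
(y-m_n'(x))^2=(y+L)^2+\int_{-L}^L2(s-y)\,\I(m_n'(x)>s)\,ds .
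\]
The sets $\{m_n'>s\}$ belong to $\V_{t_n}$, so
\begin{equation}\label{transfer}
\E\big|\,\|Y'-m_n'\|^2-\|Y'-m_n'\|_n^2\,\big|\le4L^2n^{-1/2}+8L^2\Gamma_n(\V_{t_n})\to0.
\end{equation}

Indicators of half-spaces span a dense subspace of $L^2(\mu)$, because a finite signed measure that vanishes on all half-spaces has zero Fourier transform. Lemma \ref{train} therefore gives $\limsup_n\E\|Y-m_n\|_n^2\le\sigma^2$, where $\sigma=\|Y-m\|$. Averaging over leaves is an orthogonal projection in $L^2(P_n)$, so $\|Y'-m_n'\|_n\le\|Y-m_n\|_n+\|Y''\|_n$. Combine this with \eqref{transfer}, Minkowski's inequality and the identity $\|m_n'-m\|^2=\|Y-m_n'\|^2-\sigma^2$. We obtain
\[
\limsup_n\E\|m_n'-m\|^2\le(\sigma+2\|Y''\|)^2-\sigma^2 .
\]
The right side vanishes as $L\to\infty$. It remains to prove
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_n\E\|m_n''\|^2=0.
\end{equation}
In case (b) this is trivial.

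\medskip\noindent\textbf{Part II.}
Write $t=t_n$. For large $n$, Lemmas \ref{bf} and \ref{mass} make it likely that every union $U$ of at most $k$ leaves of ODT satisfies $\mu(U)\le C\mu_n(U)+C\rho_n(k)$, where
\[
\rho_n(k)=\begin{cases}\phi(t/n)\,\I(k\ge1)+\sqrt{t\min(k,t)}\,\ln n/n&\text{in case (a)},\\ \phi(k/n)&\text{in case (c)}.\end{cases}
\]
Let $k(s)$ be the number of $i$ with $(Y_i'')^2>s$. Every leaf on which $(m_n'')^2>s$ contains such an observation, so there are at most $k(s)$ of these leaves. Apply the inequality to their union and integrate over $s>0$. Off the likely event use $\|m_n''\|^2\le\sum_iY_i^2$, and condition on the $i$th observation in the $i$th term. Since $\|m_n''\|_n\le\|Y''\|_n$, this gives
\begin{equation}\label{layer}
\E\|m_n''\|^2\le C\|Y''\|^2+C\int_0^\infty\E\rho_n(k(s))\,ds+\frac{\E Y^2}{n}.
\end{equation}

\medskip\noindent\textbf{Part III.}
In case (a), $\E k(s)\le Cne^{-cs}$. By Jensen's inequality, the integral in \eqref{layer} is at most
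\[
\phi(t/n)\int_0^\infty\min\{1,Cne^{-cs}\}\,ds+\frac{t\ln n}{n}\int_0^\infty\min\Big\{1,\sqrt{Cne^{-cs}/t}\Big\}\,ds\le C\phi(t/n)\ln n .
\]
This tends to zero when $t=o(n/(\ln n\,\ln\ln n))$.

In case (c), concavity bounds the integral by $\int_0^\infty\phi\big(\Pb((Y'')^2>s)\big)\,ds$, which does not depend on $n$. The integrand is at most
\[
\Pb(Y^2>s)\ln\{e(1+s)^2\}+\phi\big((1+s)^{-2}\big),
\]
and this is integrable by the moment condition. By dominated convergence the integral vanishes as $L\to\infty$. Thus \eqref{tail} holds in both cases.
\end{proof}

\begin{remark}
The first form of $\rho_n$ is valid for every $\mu$ and is at most $C\,\I(k\ge1)\,t_n\ln n/n$. The integral in \eqref{layer} is then at most $C(t_n\ln n/n)\,\E\max_iY_i^2$. So ODT is also consistent for every design if $\E|Y|^q<\infty$ for some $q>2$, $t_n\to\infty$ and $t_n=o(n^{1-2/q}/\ln n)$.
\end{remark}

\section{Consistency of ODRF}

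The ODRF of \citet{ZLX} averages trees with $t_n$ leaves, each grown on $a_n$ observations drawn without replacement. At each node it draws $q$ uniformly from $\{1,\dots,p\}$ and then a uniform set of $q$ coordinates. The gain is maximized over hyperplanes in these coordinates. In RF, $q$ is fixed and only axis-parallel cuts are used. In both forests we repeat the draw if the chosen coordinates cannot divide a non-exhausted node.

\begin{theorem}[Consistency of forests with partially grown trees]\label{forest}
Let $a_n\to\infty$ and $t_n\to\infty$. Suppose that one of the conditions of Theorem \ref{main} holds with the bound on $t_n$ evaluated at $a_n$ in place of $n$. Then ODRF is consistent for any number of trees. So is RF, if $m(x)=\sum_{j=1}^pf_j(x^{(j)})$ with every summand in $L^2(\mu)$.
\end{theorem}

\begin{proof}
By Jensen's inequality it suffices to treat one tree, which is grown on $a_n$ i.i.d.\ observations and satisfies \eqref{BF}. The proof of Theorem \ref{main} uses the choice of cuts only through Lemma \ref{train}. Given the data and the tree up to depth $\ell$, each node of that depth attains the gain $\Delta_A^*$ with probability at least $1/p$. So \eqref{rec} becomes $\E(R_\ell)_+^2\le pV^2\E(R_\ell-R_{\ell+1})$, and the lemma holds with $\sqrt p\,V$ in place of $V$. For RF, restrict $\Delta_A^*$ and $g$ to axis-parallel half-spaces. Such functions $g$ approximate an additive $m$ in $L^2(\mu)$.
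\end{proof}

\section{Lower bounds for ODT}

We first show that the range $t_n=o(n)$ cannot be enlarged for any density or any implementation.

\begin{theorem}[Exact range for a design with a density]\label{lowb}
Let $\mu$ have a density, and fix an implementation. ODT is consistent for every bounded response if and only if $t_n\to\infty$ and $t_n=o(n)$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{main}(b). Suppose $t_n\le t$ infinitely often, and take $Y=X^{(1)}$. Choose $\delta>0$ so that $Y$ gives probability at most $1/(2t)$ to every interval of length $2\delta$. A function with at most $t$ values then has squared error at least $\delta^2/2$.

Suppose next that $t_n\ge\gamma n$ infinitely often, with $\gamma>0$. Let $Y$ be a Bernoulli variable with irrational mean, independent of $X$. The design points are distinct, so there are exactly $t_n$ leaves. Let $U$ be the union of the leaves with more than $M$ observations. There are at most $n/M$ of them. For a large fixed $M$ we therefore have $\mu_n(U^c)\ge3\gamma/4$ and, by Lemma \ref{ulln}, $\E|\mu(U)-\mu_n(U)|\le\gamma/4$. Hence $\E\mu(U^c)\ge\gamma/2$. On $U^c$ the estimator is a fraction with denominator at most $M$, so its distance from $m=\E Y$ is bounded below.
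\end{proof}

The next two results show that the order in (a) and the moment condition in (c) are optimal.

\begin{theorem}[Exact range for an arbitrary design]\label{lowa}
Let $p\ge5$ and $\limsup_nt_n\ln n\,\ln\ln n/n>0$. There are a distribution with $\E e^{Y^2}<\infty$ and an implementation for which ODT is not consistent.
\end{theorem}

\begin{theorem}[Exact moment condition]\label{lowc}
Let $p\ge3$, and let $\psi\ge0$ satisfy $\psi(y)=o(\ln y)$ as $y\to\infty$. There are a distribution, with $X$ uniform on a convex body and $\E\,Y^2\psi(|Y|)<\infty$, and an implementation for which ODT is not consistent for any sequence $t_n\ge2$.
\end{theorem}

The proofs are in Sections \ref{Slowa} and \ref{Slowc}. In the first example the tree isolates, one after another, responses of size $\sqrt{\ln\ln n}$. On average each of their leaves carries unsampled probability of order $\ln n/n$. This accounts for both factors in the threshold.

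\begin{remark}
Both examples use the freedom to position an optimal hyperplane between the observations. They do not decide whether a particular rule, such as the maximum-margin position, allows more. The exact range in (a) for $p\le4$ also remains open.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Anthony and Shawe-Taylor(1993)]{AS} Anthony, M. and Shawe-Taylor, J. (1993). A result of Vapnik with applications. \emph{Discrete Appl. Math.} 47, 207--217.
\bibitem[B\'ar\'any and Larman(1988)]{BL} B\'ar\'any, I. and Larman, D. G. (1988). Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35, 274--291.
\bibitem[Bladt and Lemvig(2026)]{BlL} Bladt, M. and Lemvig, R. F. (2026). Consistency of honest decision trees and random forests. arXiv:2601.14991.
\bibitem[Breiman(2001)]{Br} Breiman, L. (2001). Random forests. \emph{Mach. Learn.} 45, 5--32.
\bibitem[Breiman et~al.(1984)]{BFOS} Breiman, L., Friedman, J., Olshen, R. and Stone, C. (1984). \emph{Classification and Regression Trees}. Wadsworth.
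\bibitem[Cattaneo et~al.(2024)]{CCK} Cattaneo, M. D., Chandak, R. and Klusowski, J. M. (2024). Convergence rates of oblique regression trees for flexible function libraries. \emph{Ann. Statist.} 52. arXiv:2210.14429.
\bibitem[Chi(2025)]{Chi} Chi, C.-M. (2025). Optimizing high-dimensional oblique splits. arXiv:2503.14381.
\bibitem[Csik\'os et~al.(2018)]{CKM} Csik\'os, M., Kupavskii, A. and Mustafa, N. H. (2018). Optimal bounds on the VC-dimension. arXiv:1807.07924.
\bibitem[Ewald et~al.(1970)]{ELR} Ewald, G., Larman, D. G. and Rogers, C. A. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1--20.
\bibitem[Gy\"orfi et~al.(2002)]{GKKW} Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
\bibitem[Klusowski and Tian(2024)]{KT} Klusowski, J. M. and Tian, P. M. (2024). Large scale prediction with decision trees. \emph{J. Amer. Statist. Assoc.} 119, 525--537.
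\bibitem[Kupavskii et~al.(2016)]{KMP} Kupavskii, A., Mustafa, N. H. and Pach, J. (2016). New lower bounds for $\varepsilon$-nets. \emph{Proc. 32nd Symposium on Computational Geometry}.
\bibitem[Lugosi and Nobel(1996)]{LN} Lugosi, G. and Nobel, A. (1996). Consistency of data-driven histogram methods for density estimation and classification. \emph{Ann. Statist.} 24, 687--706.
\bibitem[Macbeath(1952)]{Mac} Macbeath, A. M. (1952). A theorem on non-homogeneous lattices. \emph{Ann. of Math.} 56, 269--293.
\bibitem[Nobel(1996)]{No} Nobel, A. (1996). Histogram regression estimation using data-dependent partitions. \emph{Ann. Statist.} 24, 1084--1105.
\bibitem[Pach and Tardos(2013)]{PT} Pach, J. and Tardos, G. (2013). Tight lower bounds for the size of epsilon-nets. \emph{J. Amer. Math. Soc.} 26, 645--658.
\bibitem[Ranga Rao(1962)]{RR} Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Ann. Math. Statist.} 33, 659--680.
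\bibitem[Scornet et~al.(2015)]{SBV} Scornet, E., Biau, G. and Vert, J.-P. (2015). Consistency of random forests. \emph{Ann. Statist.} 43, 1716--1741.
\bibitem[Xu et~al.(2026)]{XGT} Xu, Z., Ghosh, S. and Tan, Y. S. (2026). On the statistical optimality of optimal decision trees. arXiv:2603.05340.
\bibitem[Zhan et~al.(2022)]{ZLX} Zhan, H., Liu, Y. and Xia, Y. (2022). Consistency of the oblique decision tree and its boosting and random forest. arXiv:2211.12653.
\end{thebibliography}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}\Large Supplement\end{center}

\section{Proof of Lemma \ref{bf}}\label{Sbf}

We first show that $U$ can be enlarged, without gaining observations, to a set of low complexity.

Consider the paths from the root to the $k$ chosen leaves. A \emph{side node} is a node that is off these paths but whose parent is on one of them. Call it \emph{dead} if all leaves contained in it are exhausted, and \emph{live} otherwise. Divide the union of the paths into $k$ disjoint descending paths, and let $s_j$ be the number of live side nodes attached to the $j$th. These $s_j$ nodes have distinct depths. By \eqref{BF}, a live side node of depth $\ell\le\Lambda$ contains at least $\max\{1,\Lambda-\ell\}$ leaves. If $s_j\ge1$, the $s_j$ nodes together contain at least $1+s_j(s_j-1)/2\ge s_j^2/4$ leaves. Side nodes are disjoint, so $\sum_js_j^2\le4t$ and $\sum_js_j\le2\sqrt{kt}$.

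Make each live side node a leaf. Delete the cut at the parent of each dead side node, so that all points reaching that parent pass to its other daughter. The new tree has $r=k+\sum_js_j\le\min\{t,3\sqrt{kt}\}$ leaves. The $k$ leaves that correspond to the chosen ones form a set $V\in\V_r$. We have $U\subset V$, and $V\setminus U$ lies in the dead side nodes. The design points in the dead side nodes form a set $D_I=\{X_i:i\in I\}$ with fewer than $t$ indices, one for each of their leaves. Therefore
\begin{equation}\label{enlarge}
U\subset V\setminus D_I,\qquad N(V\setminus D_I)=N(U).
\end{equation}

We now use the relative Vapnik--Chervonenkis inequality \citep{AS}, in the following form. If a class has at most $s$ traces on any $2n'$ points, then with probability at least $1-\delta$ all its members $W$ satisfy $\mu(W)\le2\mu_{n'}(W)+4\ln(4s/\delta)/n'$. Fix $I$ and $r$. Condition on the observations indexed by $I$ and on the single given observation, and use the remaining $n'\ge n/2$. Take $\delta=n^{-3}(en/t)^{-t}$. By \eqref{traces},
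\[
\mu(V\setminus D_I)\le4\mu_n(V\setminus D_I)+C\,\frac{r\ln n+t\ln(en/t)}{n}\qquad\text{for all }V\in\V_r,
\]
except with probability $\delta$. There are at most $n(en/t)^t$ pairs $(I,r)$. A union bound and \eqref{enlarge} finish the proof. \qed

\section{Proof of Lemma \ref{cover}}\label{Scover}

We place the nodes of a tree near a small connected set in a fixed graph of bounded degree, and then count connected sets. Constants in this section depend only on $p$.

\subsection{Step 1: a metric on convex bodies}

Let $\mathcal S$ be the set of centrally symmetric convex bodies, with arbitrary centres. Write $\lambda*B$ for the dilation of $B$ by $\lambda$ about its centre, and put
\[
d(B,B')=\min\{\ln\lambda:\ \lambda\ge1,\ B\subset\lambda*B',\ B'\subset\lambda*B\}.
\]
Let $B=x+B_0$ and $B'=x'+B_0'$, where $B_0$ and $B_0'$ are centred at $0$. If $B\subset\lambda*B'$, then $B_0\subset\lambda B_0'$ by symmetry, so $\rho*B=B+(\rho-1)B_0\subset(\rho\lambda)*B'$ for $\rho\ge1$. Hence $d$ is a metric, and it is affine invariant. Moreover,
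\begin{equation}\label{nested}
B\subset B'\ \text{ and }\ |B'|\le\rho|B|\quad\text{imply}\quad d(B,B')\le\ln(C\rho).
\end{equation}
To see this, recall John's theorem: every convex body $A$ contains an ellipsoid $E$ with $A\subset p*E$, and $E$ is concentric with $A$ if $A\in\mathcal S$. Make this ellipsoid of $B$ the unit ball. For $y\in B'$, the body $B'$ contains the convex hull of $y$ and the unit ball, which forces $\|y\|_2\le C\rho$.

Fix a maximal set $\mathcal N$ of ellipsoids at mutual distances at least $1$. By John's theorem, each $B\in\mathcal S$ is within $1+\ln p$ of some $\pi(B)\in\mathcal N$. The affine group acts transitively on ellipsoids, and the ellipsoids within a given distance of the unit ball form a compact set. So the number of members of $\mathcal N$ in any $d$-ball is bounded in terms of $p$ and the radius.

\subsection{Step 2: Macbeath regions}

For an interior point $x$ of a convex body $A$, let $M_A(x)=A\cap(2x-A)\in\mathcal S$. Facts of the following kind are classical in the theory of cap coverings \citep{Mac,ELR,BL}.

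\begin{itemize}
\item[(M1)] If $y\in\frac12*M_A(x)$, then $d(M_A(x),M_A(y))\le\ln3$.
\item[(M2)] For $v>0$, the set $\{x:|M_A(x)|\ge v\}$ is convex.
\item[(M3)] Let $A'=A\cap H$ have positive volume, where $H$ is a closed half-space, and let $z$ be the centre of the John ellipsoid of $A'$. Then $A'\subset p*M_{A'}(z)$, $M_{A'}(z)\subset M_A(z)$, and
$p^{-p}|A'|\le|M_{A'}(z)|\le|M_A(z)|\le2|A'|$.
\end{itemize}

For (M1), take $x=0$, $M=M_A(0)$ and $M_A(y)=y+M'$. From $y+\frac12M\subset A$ we get $\frac12M\subset M'$, so $M\subset y+3M'$. For $a\in M'$ we have $\pm\frac23a=\frac23(y\pm a)+\frac13(-2y)\in A$. Thus $M'\subset\frac32M$ and $y+M'\subset2M$. Fact (M2) follows from the Brunn--Minkowski inequality, since $M_A((1-\tau)x+\tau y)\supset(1-\tau)M_A(x)+\tau M_A(y)$ for $\tau\in[0,1]$. For (M3), $M_{A'}(z)$ contains the John ellipsoid of $A'$. Also $M_A(z)$ is symmetric about $z\in H$, so at least half of its volume lies in $A'$.

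\subsection{Step 3: the regions of a tree form a small connected set}

Given a tree, replace its nodes by their closures. Any two nodes are nested or have disjoint interiors. Put $v=p^{-p}/k$ and
\[
\mathcal M=\{M_A(x):\ A\text{ is a node},\ |A|\ge1/k,\ |M_A(x)|\ge v\}.
\]

\emph{The set $\pi(\mathcal M)$ has at most $Ck$ members.} Let $u=2^jv$ with $j\ge0$, and consider the members of $\mathcal M$ with volume in $[u,2u)$. Choose a maximal subfamily whose dilations by $\frac12$ are pairwise disjoint. It has at most $2^p/u$ members, since they lie in $K$. For any member $M_A(x)$ there is a chosen $M_{A'}(x')$ such that their dilations by $\frac12$ share a point $y$. This point is interior to both $A$ and $A'$, so these nodes are nested. Hence $M_A(y)$ and $M_{A'}(y)$ are nested, and by (M1) their volumes lie in $[3^{-p}u,2\cdot3^pu]$. Now \eqref{nested} and (M1) give $d(M_A(x),M_{A'}(x'))\le C$. The members with volume in $[u,2u)$ thus lie in at most $2^p/u$ balls of radius $C$, and have at most $C/u$ images under $\pi$. Summing over $j$ proves the claim.

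\emph{The set $\pi(\mathcal M)$ is connected.} Join two members of $\mathcal N$ if their distance is at most a large constant. This graph has degree at most $D=D(p)$. For a fixed node $A$, the images of the regions $M_A(x)\in\mathcal M$ form a connected set, by (M1) and (M2). If $A'$ is a daughter of $A$ with $|A'|\ge1/k$, then the two regions in (M3) belong to $\mathcal M$. By \eqref{nested} their images are adjacent or equal. So $\pi(\mathcal M)$ is connected. It contains $\pi(M_K(z_K))$, where $z_K$ is the centre of the John ellipsoid of $K$, and this vertex does not depend on the tree.

A connected set of $s$ vertices is the range of a walk of length less than $2s$ from any one of them. There are therefore at most $(D+1)^{2Ck}$ possible sets $\pi(\mathcal M)$.

\subsection{Step 4: covering the nodes}

Let $A$ be a node. If $|A|\ge1/k$, then (M3) with $A'=A$ gives $M\in\mathcal M$ with $A\subset p*M$ and $|M|\le|A|$. Otherwise let $B$ be the last ancestor of $A$ with $|B|\ge1/k$. Then $A\subset B\cap H$ for a closed half-space $H$ with $|B\cap H|<1/k$. Enlarge $H$ by translation until $|B\cap H|=1/k$. Now (M3) gives $M=M_B(z)\in\mathcal M$ with $A\subset p*M$ and $|M|\le2/k$. In both cases $A\subset(ep^2)*\pi(M)$, and this ellipsoid has volume at most $C|M|$. The families $\{(ep^2)*E:E\in\pi(\mathcal M)\}$ form the required list. \qed

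\section{Proofs of Lemmas \ref{ulln} and \ref{mass}}\label{Sulln}

Both proofs use one count. Attach at most $b$ objects to each ellipsoid of Lemma \ref{cover}. Choose a family, and then an unordered collection of at most $k$ of the objects attached to it. The number of choices is at most
\begin{equation}\label{count}
e^{Ck}\binom{\lceil Ckb\rceil+k}{k}\le(C'b)^k .
\end{equation}

\begin{proof}[Proof of Lemma \ref{ulln}]
Take $K=[0,1]^p$. As in \citet{RR}, bracket a convex subset of the unit ball by the cubes of a grid of mesh $h\le1$ that it contains and those that it meets. The gap lies within $h\sqrt p$ of the boundary of the set, so it has volume at most $Ch$. There are $b=b(h,p)<\infty$ such brackets. Carry them to each ellipsoid by an affine map.

Let $U\in\U_k$. Bracket each of its leaves $A$ within the ellipsoid supplied by Lemma \ref{cover}, and take unions. This gives $U^-\subset U\subset U^+$, where $W=U^+\setminus U^-$ satisfies
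\[
|W|\le Ch\sum_A\max\{|A|,1/k\}\le2Ch.
\]
By absolute continuity we can choose $h$, independently of $k$, so that $\mu(W)\le\varepsilon/2$. For $|f|\le1$,
\[
|(P_n-P)(f\I_U)|\le|(P_n-P)(f\I_{U^-})|+|\mu_n(W)-\mu(W)|+\varepsilon .
\]
By \eqref{count} there are at most $(Cb)^k$ pairs $(U^-,U^+)$. Hoeffding's maximal inequality bounds the expected maximum of the first two terms by $C\sqrt{k\ln(Cb)/n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mass}]
Intersect all nodes with the support $K$, on which $\mu$ is comparable to normalized volume. Fix $k$ and $U\in\U_k$. The leaves of $U$ with volume below $1/n$ have total probability at most $Ck/n$. Each other leaf $A$ fills at least a fraction $\delta=k/(Cn)$ of its ellipsoid from Lemma \ref{cover}.

Map that ellipsoid to the unit ball. The John ellipsoid $E$ of the closure of $A$ has semi-axes at most $1$ with product at least $p^{-p}\delta$, so each is at least $p^{-p}\delta$. Take a largest simplex in $\frac12*E$, and round its vertices to a grid of mesh $\delta/C_1$. If $C_1=C_1(p)$ is large, the simplex stays in the interior of $E$ and keeps half of its volume. It then lies in $A$ and has volume at least $|A|/C$. There are at most $b=(C/\delta)^{p(p+1)}$ grid simplices in the unit ball.

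By \eqref{count}, there is thus a deterministic class $\mathcal W_k$ of at most $\exp\{Ck\ln(en/k)\}$ sets with the following property. Each $U\in\U_k$ contains some $W\in\mathcal W_k$ with $\mu(U)\le C\mu(W)+Ck/n$.

Given one observation, $e^{-N(W)}$ has conditional mean at most $\{1-(1-e^{-1})\mu(W)\}^{n-1}\le e^{-n\mu(W)/4}$. So $n\mu(W)/4>N(W)+s$ has conditional probability at most $e^{-s}$. Take $s=C_2k\ln(en/k)$ with $C_2$ large, and note that $k\ln(en/k)\ge\ln(en)$. A union bound over $W\in\mathcal W_k$ and $k\le n$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{lowa}}\label{Slowa}

It suffices to take $p=5$, since further coordinates can be held constant.

\subsection{Step 1: a point configuration}

The following is a version of the construction of \citet{PT}, \citet{KMP} and \citet{CKM}.

\begin{lemma}\label{config}
There are a point $z_0\in[0,1]^4$ and disjoint sets $Q_r\subset[0,1]^4\setminus\{z_0\}$, $r\ge1$, such that $Q_r$ has $r2^{r-1}$ points and the following holds. Every subset of $Q_r$ is the trace on $\bigcup_sQ_s$ of a union of $2^r$ half-spaces $\{f>0\}$, where each $f$ is affine and $f(z_0)=-1$.
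\end{lemma}

\begin{proof}
For $x,y\in\{0,1\}^r$, let $\omega_i(x,y)=(x_1,\dots,x_{i-1},\star,y_{i+1},\dots,y_r)$. There are $r2^{r-1}$ words of this form. For a word $\omega$ with its star at $i$, let $R_\omega=\{(x,y):\omega_i(x,y)=\omega,\ x_i=y_i=0\}$. Read $x$ and $y$ as binary integers with leading digits $x_1$ and $y_r$. Then $R_\omega$ is a rectangle in a $2^r\times2^r$ integer grid.

Given a set $\Sigma$ of words, associate with each $y$ the string $x$ defined recursively by $x_i=y_i$ if $\omega_i(x,y)\in\Sigma$, and $x_i=1-y_i$ otherwise. These $2^r$ points avoid $R_\omega$ for $\omega\notin\Sigma$. Each step of the recursion is a bijection of $\{0,1\}^r$, so $(x_1,\dots,x_{i-1},y_i,\dots,y_r)$ takes every value as $y$ varies. Hence the points meet $R_\omega$ for every $\omega\in\Sigma$.

Translate the grids for different $r$ to be disjoint. Add one rectangle that misses all of them, which will give $z_0$. Send $[a,b]\times[a',b']$ to $v=(5^a,5^{-b},5^{a'},5^{-b'})$. For integers $x$ and $y$, the sum $5^{-x}v_1+5^xv_2+5^{-y}v_3+5^yv_4$ is less than $5$ if the rectangle contains $(x,y)$, and greater than $5$ otherwise. Finally, the projective map $v\mapsto v/(1+v_1+\dots+v_4)$ sends the positive orthant into $[0,1]^4$ and preserves traces of half-spaces.
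\end{proof}

\subsection{Step 2: the distribution}

Choose $\gamma>0$ and $n_1<n_2<\cdots$ with $t_{n_j}\ge\gamma n_j/(\ln n_j\,\ln\ln n_j)$. Put
\[
\lambda_j=\ln\ln n_j,\qquad G_j=\lambda_j^{3/4}\ln n_j,\qquad k_j=\Big\lfloor\frac{\gamma n_j}{3\lambda_j\ln n_j}\Big\rfloor,\qquad r_j=\lfloor\log_2k_j\rfloor.
\]
The law of $X$ is discrete, and $Y=m(X)$. There are three kinds of atoms.
\begin{itemize}
\item The \emph{line atoms} $(1/2,z_0),(1/3,z_0),\dots$ are grouped, in this order, into consecutive pairs. The first $k_1$ pairs belong to stage $1$, the next $k_2$ to stage $2$, and so on. Let the $i$th pair be in stage $j$. Its first atom is \emph{light}, with mass $1/n_j$ and response $(-1)^i\sqrt{\lambda_j}$. Its second atom is \emph{heavy}, with mass $G_j/n_j$ and response $(-1)^i$.
\item The \emph{targets} of stage $j$ are the points $(0,z)$ with $z\in Q_{r_j}$. Each has mass $1/n_j$ and response $0$.
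\item The \emph{anchor} $(0,z_0)$ has response $0$ and all the remaining mass.
\end{itemize}
Stage $j$ has total mass $O(\lambda_j^{-1/4})$. By thinning the sequence $(n_j)$, we may assume that the anchor has mass at least $0.99$, that the stages after $j$ have mass $o(1/n_j)$, and that $\sum_j1/\lambda_j<\infty$. We may also assume that $r_j$ increases strictly, that $G_j/n_j$ and $\sqrt{\lambda_j}/n_j$ decrease, that $1\le\lambda_j\le G_j/100$, and that
\begin{equation}\label{budget}
1+2(k_1+\dots+k_j)\le3k_j\le t_{n_j}.
\end{equation}
Then $\E e^{Y^2}\le e+\sum_jk_j\ln n_j/n_j<\infty$.

\subsection{Step 3: a typical sample}

Take $n=n_j$, and drop the index $j$ from $\lambda$, $G$, $k$ and $r$. A \emph{run} is a set $J$ of consecutive line atoms from the first $j$ stages. Let $w_J$ be the expected count of the heavy atom of the first pair that $J$ meets, so that $G\le w_J\le n/100$. With probability tending to one as $j\to\infty$, the following hold.
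\begin{itemize}
\item[(E1)] No atom of a later stage is sampled, and the anchor is sampled at least $n/2$ times.
\item[(E2)] The count of each heavy atom of the first $j$ stages is at least $0.9$ times its mean.
\item[(E3)] In stage $j$, at least $k/2$ light atoms are sampled, and at least a third of the targets are not.
\item[(E4)] Every run satisfies $|S(J)|\le1.1w_J+0.1\sqrt{w_JN(J)}$.
\end{itemize}
Here (E1) is immediate, and (E2) follows from Chernoff's bound because $G/\ln n\to\infty$. The two proportions in (E3) have means tending to $1-e^{-1}$ and $e^{-1}$. They concentrate by the bounded differences inequality, since $k/\sqrt n\to\infty$.

For (E4), the expected sums over successive pairs alternate in sign and do not increase in size. The expected partial sums, started at the first pair met by $J$, therefore stay in an interval of length $1.01w_J$. So $|\E S(J)|\le1.01w_J$. Let $h$ be the expected total count of the heavy atoms in $J$. A light atom contributes no more to $\E Y^2$ than its heavy partner, so $S(J)$ has variance at most $2h+w_J$. Bernstein's inequality and a union bound over at most $n^2$ runs give, with probability tending to one,
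\[
|S(J)-\E S(J)|\le C\sqrt{(h+w_J)\ln n}+C\sqrt\lambda\,\ln n\qquad\text{for all }J.
\]
Since $h\le N(J)/0.9$ by (E2), and $\sqrt\lambda\ln n=o(G)$, this gives (E4). From now on assume (E1)--(E4), with $j$ large.

\subsection{Step 4: how the optimal cuts divide the sample}

Call the node containing the anchor the \emph{main node}, and its daughter without the anchor a \emph{piece}. Suppose the main node holds all sampled targets and a nonempty final run $I$ of the line atoms of the first $j$ stages, as the root does. We claim that, for every optimal cut, the piece contains no sampled target, and at most five heavy and six light atoms of stage $j$.

Let $B$ be the piece, $B'$ the other daughter, and $w=w_I$. The anchor lies at the end of the line, so $B$ meets $I$ in an initial run and $B'$ meets it in a final run. Conversely, any initial run can be cut off on its own by a threshold on the first coordinate. An optimal cut maximizes
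\[
F=\frac{S(B)^2}{N(B)}+\frac{S(B')^2}{N(B')}.
\]
Cutting just after the first heavy atom of $I$ shows, by (E2), that the optimal $F$ is at least $0.9w$. By (E1) and (E4), the second term of $F$ is at most $4.84w^2/n+0.02w\le0.1w$. Hence
\[
\sqrt{0.8wN(B)}\le|S(B)|\le1.1w+0.1\sqrt{wN(B)},
\]
which forces $N(B)\le2w$. It follows that $\bar Y_B^2\ge0.4$, whereas $\bar Y_{B'}^2\le0.1w/N(B')\le0.002$.

Let $W$ be a nonempty group of observations in $B$ whose removal leaves exactly the observations of an initial run of $I$, possibly empty. Then $|\bar Y_W-\bar Y_B|\le|\bar Y_W-\bar Y_{B'}|$. This is trivial if $W$ is all of $B$. Otherwise, moving $W$ to $B'$ gives an admissible cut, and the opposite inequality would lower the residual sum of squares. Therefore
\[
|\bar Y_W|\ge\tfrac12\big(|\bar Y_B|-|\bar Y_{B'}|\big)\ge\tfrac14 .
\]
Taking for $W$ the observations at targets in $B$ shows that there are none. Next take the observations of the run $J$ of stage $j$ atoms in $B$. By (E4), $N(J)/4\le1.1G+0.1\sqrt{GN(J)}$, so $N(J)<5.4G$. By (E2), $J$ has at most five heavy atoms, and hence at most six light ones. This proves the claim.

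By induction, the main node sheds one such piece at each depth until, at some depth $\ell^*$, it has no sampled line atoms. In the tree grown to depth $\ell^*$, every leaf but one contains a sampled line atom. By \eqref{budget}, the algorithm makes all the cuts of this tree.

Call a piece \emph{good} if it has depth at most $\ell^*-10$, contains a sampled light atom, and contains no line atom of an earlier stage. It has at most eleven distinct design points, so the algorithm divides it into exhausted leaves. At most one piece mixes stage $j$ with earlier stages. By (E3), there are at least $k/12-11\ge k/13$ good pieces.

\subsection{Step 5: positioning the hyperplanes}

Keep the divisions of the sample made by any fixed implementation. We change only the hyperplanes that realize them, so all cuts remain optimal. Write points of $[0,1]^5$ as $(u,z)$.

By Lemma \ref{config}, the unsampled targets of stage $j$ are covered by $2^r\le k$ half-spaces $\{f>0\}$ that contain no other target. Some $\lceil2^r/13\rceil$ of them cover at least a thirteenth of these targets. Assign these half-spaces to distinct good pieces.

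Each piece can be cut off by $\{u>\tau\}$ for some $\tau\in(0,1)$, and we use this cut for pieces with no assigned half-space. For a piece assigned $\{f>0\}$, use instead $\{u/\tau+f(z)>0\}$. Since $f(z_0)=-1$, this divides the sample in the same way. It also moves into the piece all targets of the main node with $f(z)>0$.

Inside this piece all observations lie on the line, so each later division is realized by $\{u>\tau'\}$ for some $\tau'\in(0,1)$. Use instead $\{u-\tau'\pm(f(z)+1)>0\}$, which has the same trace on the line. At every target in the piece, the expression has the chosen sign. We can therefore send all these targets into the leaf of a sampled light atom, where $|m_n|=\sqrt\lambda$.

By (E3), at least $r2^{r-1}/39\ge rk/156$ targets are predicted in this way. Each has mass $1/n$ and response $0$. For large $j$ we have $r\ge\ln n$, so
\[
\|m_n-m\|^2\ge\frac{\lambda k\ln n}{156\,n}\ge\frac{\gamma}{500}
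\]
with probability tending to one along $(n_j)$. For all other samples, keep the original implementation. \qed

\section{Proof of Theorem \ref{lowc}}\label{Slowc}

The algorithm is affine equivariant, so the support may be any convex body. Let $X$ be uniform on the product of $[0,1]^{p-3}$ with the cone $\{(u,h)\in\R^2\times[0,1]:\|u\|_2\le h\}$. For a rapidly increasing sequence $(n_j)$, put
\[
B_j=\{n_{j+1}^{-2}<h\le n_j^{-2}\},\qquad y_j=\frac{n_j^3}{\sqrt{\ln n_j}},\qquad Y=m(X)=\sum_jy_j\I(X\in B_j).
\]
Choose the sequence so that $n_j\ge y_{j-1}$ and $\sum_j\psi(y_j)/\ln n_j<\infty$. Then $n_j^{-6}/2\le\mu(B_j)\le n_j^{-6}$ and $\E\,Y^2\psi(|Y|)<\infty$.

Let $n=n_j$ be large. For a unit vector $\theta\in\R^2$, the set $\{\theta^\top u>h\cos\alpha\}$ has probability $q=(\alpha-\sin\alpha\cos\alpha)/\pi\asymp\alpha^3$. Choose $\alpha$ so that $q=\ln n/(4n)$. There are $R=\lfloor\pi/\alpha\rfloor\asymp(n/\ln n)^{1/3}$ disjoint sets of this form. Each is missed by $n-1$ observations with probability $(1-q)^{n-1}\sim n^{-1/4}$. These events are pairwise negatively correlated, and $Rn^{-1/4}\to\infty$. By Chebyshev's inequality, one of the sets is missed with probability tending to one.

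Enlarge the sets to $H_\theta=\{\theta^\top u>h\cos\alpha-2n^{-2}\}$, each of which contains the tip $\{h\le n^{-2}\}$ of the support. The added slabs have total probability $O(Rn^{-2})=o(1/n)$. So some $H_\theta$ is missed by $n-1$ observations with probability at least $1/2$.

Let $F_i$ be the event that $X_i\in B_j$ and some $H_\theta$ contains no other observation. The events $F_1,\dots,F_n$ are disjoint, and each has probability at least $n^{-6}/4$. On $F_i$ all other responses lie in $[0,n]$. A cut that isolates $X_i$ leaves a residual sum of squares of at most $n^3$. Any other cut leaves at least $(y_j-n)^2/2>n^3$. Thus $H_\theta$ is an optimal cut of the root, and we let the implementation choose it.

It becomes an exhausted leaf with prediction $y_j$, for every $t_n\ge2$. Outside the tip, this leaf has probability at least $\ln n/(5n)$ and $m\le n\le y_j/2$. Hence
\[
\E\|m_n-m\|^2\ge n\cdot\frac{n^{-6}}4\cdot\frac{\ln n}{5n}\cdot\frac{y_j^2}4=\frac1{80}
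\]
for all large $j$. \qed

\end{document}
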